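\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{note*}{Note}

\newcommand{\CM}{\mathcal M}
\newcommand{\sub}{\subseteq}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\shcl}{shcl}
\DeclareMathOperator{\lgdim}{lgdim}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tp}{tp}

\title{Interpretable quasigroups are definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CM$ be any dense o-minimal structure. We show that an interpretable set with a definable cancellative binary operation is in definable bijection with a definable set which, if infinite, lies in a product of group-intervals. Eleftheriou, Peterzil and Ramakrishnan proved this for groups. Our proof rests on a structure theorem for all interpretable sets. We also determine exactly which o-minimal structures eliminate imaginaries after naming parameters, as asked by Dinis and Edmundo.
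\end{abstract}

\maketitle

\section{Introduction}

In an o-minimal expansion of an ordered group, definable choice turns every quotient of a definable set into a definable set. This paper is about what remains true without the ambient group. All our o-minimal structures are densely ordered, and ``definable'' allows parameters.

\begin{defn}
An \emph{interpretable set} is the quotient of a definable subset of some $M^n$ by a definable equivalence relation. It \emph{can be eliminated} if it admits a definable injection into some $M^k$.
\end{defn}

The study of such quotients goes back to Pillay \cite{Pi}. Eleftheriou, Peterzil and Ramakrishnan \cite{EPR} eliminated all interpretable groups and all interpretable sets of dimension one, and asked whether every interpretable set can be eliminated. Johnson \cite{J1,J2} found a two-dimensional counterexample. He also showed that every interpretable set looks like a definable set locally, in a suitable topology. Two global problems remain.

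\begin{question*}
Which operations on an interpretable set guarantee that it can be eliminated? In which o-minimal structures can all interpretable sets be eliminated?
\end{question*}

\subsection{Cancellative operations}
A binary operation is \emph{cancellative} if each of $xy=xy'$ and $yx=y'x$ implies $y=y'$. We show that cancellation is the only property of groups needed in Theorems 1 and 3 of \cite{EPR}.

\begin{bigtheorem}\label{A}
Let $X$ be an interpretable set with a definable cancellative operation. Then $X$ can be eliminated, and if $X$ is infinite it embeds definably in a cartesian product of group-intervals. In particular, interpretable quasigroups, loops and cancellative semigroups are definably isomorphic to definable ones.
\end{bigtheorem}

The proof for groups in \cite{EPR} builds a group topology and then treats definably compact, abelian and definably simple groups separately. These tools are not available for an arbitrary cancellative operation, and we use none of them. Our argument also applies to type-definable groups, to $\bigvee$-definable groups of finite dimension, and to projective planes (Section~\ref{sec:quasi}).

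\subsection{Gp-long dimension}
By a \emph{group-interval} we mean a generalized group-interval in the sense of \cite[Definition 3.1]{EPR}. This is an open interval with a definable partial addition, modelled on $(-a,a)$, $(0,a)$ or $(-a,0)$ in a divisible ordered abelian group, where $a=\infty$ is allowed. As in \cite{EPR}, an interval is \emph{gp-short} if it is a finite union of points and group-intervals.

\begin{defn}
An interpretable set is \emph{gp-short} if it embeds definably in a finite product of gp-short intervals, and is \emph{gp-long} otherwise.
\end{defn}

Theorem~\ref{A} is a consequence of the following description of arbitrary interpretable sets.

\begin{bigtheorem}\label{B}
Assume that $\CM$ is sufficiently saturated.
\begin{enumerate}
\item Every nonempty interpretable set $X$ admits a definable map to some $M^n$, with $n\le\dim X$, whose fibers are all gp-short. Write $\lgdim X$ for the least such $n$.
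\item Let $X_1,\dots,X_k,Z$ be nonempty interpretable sets, and let $F:X_1\times\dots\times X_k\to Z$ be definable. Suppose that every map obtained from $F$ by fixing all variables but one has gp-short fibers. Then
\[ \lgdim X_1+\dots+\lgdim X_k\le \lgdim Z. \]
\end{enumerate}
\end{bigtheorem}

For intervals $X_i$, $Z=M^{k-1}$ and $F$ injective in each variable, part (2) is \cite[Corollary 6.10]{EPR}.

\subsection{Elimination of imaginaries}
Dinis and Edmundo \cite{DE} characterized the o-minimal structures with definable Skolem functions, and asked for a similar characterization of those that eliminate imaginaries with parameters. We give one. Call a definable family of intervals \emph{uniformly gp-short} if, in every elementary extension, all of its members are gp-short.

\begin{bigtheorem}\label{C}
The following are equivalent for an o-minimal structure $\CM$.
\begin{enumerate}
\item Every interpretable set can be eliminated.
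\item Every interpretable set of dimension two can be eliminated.
\item If $f:I\to M$ is a definable function on an interval, with $x<f(x)$ for all $x$, and the intervals $(x,f(x))$ are uniformly gp-short, then there is a definable $g:I\to M$ with $x<g(x)<f(x)$ for all $x$.
\end{enumerate}
These conditions hold whenever no real closed field is definable in $\CM$.
\end{bigtheorem}

One-dimensional sets can always be eliminated \cite[Corollary 7.8]{EPR}, so the dimension in (2) cannot be lowered. In Johnson's structure, condition (3) fails for $f(x)=x+\pi$.

\subsection{}
We outline the proofs. Theorem 2 of \cite{EPR} implies that the pre-geometry of short closure is trivial. We attach to each imaginary a finite set of points of the associated geometry, its \emph{support}. We prove that an imaginary with empty support lies in a gp-short set, and that the support of a pair is the union of the two supports. If $x$ and $y$ have disjoint supports, then cancellation forces the support of $xy$ to contain both. Taking these supports of maximal size gives Theorem~\ref{A}.

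For Theorem~\ref{C}, the main work is to show that (2) implies (3). When (3) fails, the automorphism group acts locally $3$-transitively on a convex subset of $M$. This excludes the linear case of the Trichotomy Theorem. In the field case we interpret a tangent bundle and show that it cannot be eliminated.

\medskip
{\bf On the structure of the paper:} Section~\ref{sec:pre} lists the results we quote. In Section~\ref{sec:short} we introduce supports and prove Theorem~\ref{B}. Theorem~\ref{C} is proved in Section~\ref{sec:EI}, and Theorem~\ref{A} in Section~\ref{sec:quasi}. These last two sections are independent of each other.

\section{Model theoretic preliminaries}\label{sec:pre}

From now on $\CM$ is sufficiently saturated and strongly homogeneous, and $\CM_0$ is a small elementary substructure. We will prove Theorems~\ref{A} and~\ref{C} for $\CM_0$, which is arbitrary. We adjoin a least and a greatest element to $M$ if they are missing. This affects none of the theorems.

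The letters $A,B,C$ denote small subsets of $\CM^{eq}$. Closures are computed in $\CM^{eq}$, and $\dcl_M(A)=\dcl(A)\cap M$. Naming $A$ by predicates yields an o-minimal structure with the same definable sets. Hence monotonicity, cell decomposition and exchange \cite{vdd} are available over $A$. For the dimension of imaginaries and its additivity, see \cite[Section 7.1]{EPR}.

A nonempty $A$-definable set is \emph{complete over $A$} if it has no proper nonempty $A$-definable subset. An $A$-definable open interval is complete over $A$ exactly when it misses $\dcl_M(A)$. An $A$-definable function from such an interval to $M$ is either constant, or continuous and strictly monotone.

We write $a\sim b$ if the closed interval with endpoints $a$ and $b$ is gp-short. This is an equivalence relation with convex classes, and $\Sh(a)$ denotes the class of $a$. References to \cite{EPR} follow the numbering of the arXiv version.

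\begin{fact}[{\cite[4.2--4.8]{EPR}}]\label{short}\leavevmode
\begin{enumerate}
\item Gp-short definable sets are closed under definable subsets, finite unions, finite products and definable images. A definable family of nonempty subsets of a gp-short set has a definable choice function whose value depends only on the subset.
\item If $Y_b$ is a gp-short member of an $A$-definable family, then there is an $A$-definable set $T\ni b$ such that $Y_s$ is gp-short for all $s\in T$.
\item If $a\sim c$, then some $c$-definable closed gp-short interval contains $a$ and $c$.
\item The union of a definable family of gp-short subsets of $M^n$, indexed by a gp-short definable set, is gp-short.
\end{enumerate}
\end{fact}

The choice functions show that an interpretable image of a gp-short set is gp-short. Thus the closure properties in (1) hold for interpretable sets. So does (2): gp-shortness is witnessed by finitely many definable maps and operations, and one quantifies over their parameters.

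A \emph{selector} on an interval is a definable function $\mu$ with $x<\mu(x,y)<y$ for all $x<y$ in the interval. By (1), every closed gp-short interval has a selector. If the interval is $M_0$-definable, the selector can be taken $M_0$-definable.

\begin{fact}[{\cite[Theorem 2]{EPR}}]\label{two}
If $I,J$ are open intervals and some definable $f:I\times J\to M$ is continuous and strictly monotone in each variable, then $I$ or $J$ is gp-short.
\end{fact}

The next two facts are used only in Section~\ref{sec:EI}.

\begin{fact}[{\cite[Lemma 2.3 and the Trichotomy Theorem]{PS}}]\label{tri}\leavevmode
\begin{enumerate}
\item Every definable subset of $[u,v]^n$ is definable over a finite subset of $[u,v]$.
\item Every infinite gp-short interval contains an open interval $J$ of one of two kinds.
\begin{itemize}
\item[(L)] $J$ is a group-interval, identified with an interval in an ordered vector space over an ordered division ring, and all definable subsets of the powers of $J$ are definable in that vector space. In particular, definable partial functions $J^n\to J$ are piecewise affine.
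\item[(F)] $J$ carries a definable real closed field whose order is $<$.
\end{itemize}
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{OPP}}]\label{opp}
In an o-minimal expansion of a real closed field $R$, every definable ordered field is definably isomorphic to $R$.
\end{fact}

The following criterion is a form of \cite[Proposition 7.10]{EPR}. We include a short proof.

\begin{lemma}\label{criterion}
An interpretable set $X$ is gp-short if $f(X)$ is gp-short for every definable $f:X\to M$.
\end{lemma}
\begin{proof}
Let $\pi:Y\to X$ be a definable surjection with $Y\sub M^n$, and fix $i\le n$. For $x\in X$, let $D_x$ be the projection of $\pi^{-1}(x)$ on the $i$-th coordinate. Let $l(x)\le r(x)$ be the endpoints of the first definably connected component of $D_x$. The closure $S$ of $l(X)\cup r(X)$ is gp-short. Form $S'$ by adding to $S$ one point from each of the finitely many components of $M\setminus S$.

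Every $D_x$ meets $S'$. This is clear if $l(x)=r(x)$. Otherwise the interval $(l(x),r(x))$ either meets $S$ or is a component of $M\setminus S$. So we may restrict $Y$ by the condition $y_i\in S'$ and keep $\pi$ surjective. After doing this for each $i$ in turn, $Y$ is gp-short, and hence so is $X$.
\end{proof}

\begin{cor}\label{union}
The union of a definable family $\{X_t:t\in T\}$ of gp-short interpretable sets, with $T$ gp-short, is gp-short.
\end{cor}
\begin{proof}
For a definable map $f$ from the union to $M$, apply Fact~\ref{short}(4) to the sets $f(X_t)$. Then use Lemma~\ref{criterion}.
\end{proof}

\section{Short closure and gp-long dimension of imaginaries}\label{sec:short}

\subsection{Short closure}
Short closure over real parameters was introduced in \cite[Section 5]{EPR}, following \cite{El}. We need it over imaginary parameters.

\begin{defn}
An element $e\in\CM^{eq}$ is \emph{gp-short over $A$} if it belongs to an $A$-definable gp-short set. We let $\shcl(A)$ be the set of elements of $M$ that are gp-short over $A$.
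\end{defn}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $\shcl(A)=\bigcup\{\Sh(c):c\in\dcl_M(A)\}$.
\item If $e$ is gp-short over $A$, then $\shcl(Ae)=\shcl(A)$.
\item If $b\in M$ and $r\in\shcl(Ab)\setminus\shcl(A)$, then $b\in\shcl(Ar)$.
\item No gp-long definable subset of $M$ is contained in $\shcl(B)$. If $c\in M\setminus\shcl(A)$, then $\tp(c/A)$ has a realization outside $\shcl(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point of an $A$-definable gp-short subset of $M$ is $\sim$-equivalent to the endpoints of its component. The converse is Fact~\ref{short}(3).

(2) Let $Y_e\sub M$ be gp-short and $Ae$-definable. By Fact~\ref{short}(2) there is an $A$-definable gp-short $T\ni e$ such that $Y_s$ is gp-short for all $s\in T$. The union of these $Y_s$ is $A$-definable, and is gp-short by Corollary~\ref{union}.

(3) Take $r'\in\dcl_M(Ab)$ with $r'\sim r$. Then $r'\notin\dcl(A)$, so $b\in\dcl(Ar')$. Hence $b\in\shcl(Arr')=\shcl(Ar)$, by (2).

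(4) This follows by saturation, since finite unions of gp-short sets are gp-short.
\end{proof}

The next lemma restates Fact~\ref{two} as triviality of the pre-geometry. Compare \cite[Lemma 6.11]{EPR}, and \cite{MRS} for the analogous statement about $\dcl$.

\begin{lemma}\label{trivial}
For $a_1,\dots,a_n\in M$ with $n\ge1$, we have $\shcl(Aa_1\dots a_n)=\bigcup_i\shcl(Aa_i)$.
\end{lemma}
\begin{proof}
Since $A$ is arbitrary, induction reduces us to two elements $a,b$. Suppose that $r\in\shcl(Aab)$ lies in neither $\shcl(Aa)$ nor $\shcl(Ab)$. Then $b\notin\shcl(Aa)$ and $a\notin\shcl(Ab)$. By Lemma~\ref{basic}(1) we may assume that $r=f(a,b)$ with $f$ definable over $A$.

The point $(a,b)$ is generic in $M^2$ over $A$, and $r\notin\dcl(Aa)\cup\dcl(Ab)$. So $(a,b)$ lies in an $A$-definable open cell
\[ \{(x,y):x\in I_0,\ \alpha(x)<y<\beta(x)\} \]
on which $f$ is continuous and locally strictly monotone in each variable, in a fixed direction for each variable.

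The interval $(\alpha(a),\beta(a))$ contains $b$, so it is gp-long. Choose $b_1\notin\shcl(Aa)$ in it. Then $(b_1,\beta(a))$ is gp-long, and we choose $b_2\notin\shcl(Aab_1)$ in this interval. By exchange, $a\notin\shcl(Ab_1b_2)$. Thus the set of $x\in I_0$ with $\alpha(x)<b_1<b_2<\beta(x)$, which contains $a$, contains a gp-long open interval $I$. As $(b_1,b_2)$ is also gp-long, the restriction of $f$ to $I\times(b_1,b_2)$ contradicts Fact~\ref{two}.
\end{proof}

\begin{lemma}\label{newreal}
Let $e\in\dcl(Aa)$ with $a\in M^n$, and let $t\in M\setminus\shcl(Aa)$. Suppose $r\in\dcl_M(Aet)\setminus\dcl_M(Ae)$. Then $r\in\shcl(At)$, and some definable homeomorphism between open intervals sends $t$ to $r$.
\end{lemma}
\begin{proof}
Write $r=g(t)$ with $g$ definable over $Ae$. Neither $t$ nor $r$ is in $\dcl(Ae)$, so $g$ is continuous and strictly monotone near $t$, and $t\in\dcl(Aer)\sub\dcl(Aar)$. If $r$ were in $\shcl(Aa)$, then $t$ would be too. Since $r\in\dcl(Aat)$, Lemma~\ref{trivial} gives $r\in\shcl(At)$.
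\end{proof}

We can now show that the real elements definable from an imaginary detect whether it is gp-short.

\begin{prop}\label{detect}
If $\shcl(Ae)=\shcl(A)$, then $e$ is gp-short over $A$.
\end{prop}
\begin{proof}
Write $e=F(a)$ with $a\in M^n$ and $F$ definable over $A$. We use induction on $n$, for all $A$ at once. The case $n=0$ is clear. Let
\[ D=\{t\in M:\ F(t,y)=e\text{ for some }y\in M^{n-1}\}. \]
This is a nonempty $Ae$-definable set. By induction, if $t\in D$ and $\shcl(Aet)=\shcl(At)$, then $e$ lies in a gp-short member $X_t$ of an $A$-definable family $\{X_s\}$.

\smallskip\noindent{\bf Case 1.} There is $t\in D\cap\shcl(A)$.

Then $\shcl(Aet)=\shcl(Ae)=\shcl(A)=\shcl(At)$, so we obtain $X_t$ as above. Take an $A$-definable gp-short $T\ni t$ such that $X_s$ is gp-short for all $s\in T$. By Corollary~\ref{union}, $\bigcup_{s\in T}X_s$ is an $A$-definable gp-short set containing $e$.

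\smallskip\noindent{\bf Case 2.} $D$ misses $\shcl(A)=\shcl(Ae)$.

Then $D$ is gp-long, so there is $t\in D\setminus\shcl(Aa)$. Lemma~\ref{newreal} gives $\dcl_M(Aet)\sub\shcl(At)$. Hence $\shcl(Aet)=\shcl(At)$, and again we obtain $X_t$.

The set $V=\{s\in M:e\in X_s\}$ is $Ae$-definable, so its finitely many boundary points lie in $\shcl(A)$. Choose a closed $A$-definable gp-short $S\sub M$ containing them. Then $t\notin S$, and the component $U$ of $t$ in $M\setminus S$ is $A$-definable and contained in $V$. The set $\bigcap_{s\in U}X_s$ is therefore $A$-definable and contains $e$. It is gp-short because it is contained in $X_t$.
\end{proof}

\subsection{Supports}
By exchange, the sets $\shcl(Ac)\setminus\shcl(A)$, for $c\in M\setminus\shcl(A)$, partition $M\setminus\shcl(A)$. We call them \emph{directions over $A$}. Each direction is a union of $\sim$-classes. By Lemma~\ref{basic}(2), a direction that meets $\shcl(Ae)$ is contained in it.

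\begin{defn}
The \emph{support} $L_A(e)$ of $e\in\CM^{eq}$ is the set of directions over $A$ contained in $\shcl(Ae)$.
\end{defn}

\begin{prop}\label{support}\leavevmode
\begin{enumerate}
\item $|L_A(e)|\le\dim(e/A)$, and there is a tuple $b$ from $\dcl_M(Ae)$, of length $|L_A(e)|$, such that $e$ is gp-short over $Ab$.
\item $L_A(e_1e_2)=L_A(e_1)\cup L_A(e_2)$.
\item If $e_1$ is gp-short over $Ae_2$, then $L_A(e_1)\sub L_A(e_2)$.
\item For all $e,d\in\CM^{eq}$ there is a conjugate $e'$ of $e$ over $A$ with $L_A(e')\cap L_A(d)=\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Each direction in $L_A(e)$ contains a point of $\dcl_M(Ae)$. Choose one from each. By Lemma~\ref{trivial} these points are $\shcl$-independent over $A$, hence $\dcl$-independent, which gives the bound. If $b$ lists them, then $\shcl(Abe)=\shcl(Ae)=\shcl(Ab)$, and Proposition~\ref{detect} applies over $Ab$.

(2) Choose $b^1,b^2$ for $e_1,e_2$ as in (1). The pair $(e_1,e_2)$ is gp-short over $Ab^1b^2$. By Lemmas~\ref{basic}(2) and~\ref{trivial},
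\[ \shcl(Ae_1e_2)=\shcl(Ab^1b^2)=\shcl(Ae_1)\cup\shcl(Ae_2). \]

(3) This follows from Lemma~\ref{basic}(2).

(4) By Lemma~\ref{basic}(4), every direction has an infinite orbit under $\mathrm{Aut}(\CM/A)$. Now apply Neumann's lemma \cite{Ne}: if a group acts with all orbits infinite, then any finite set has a translate disjoint from any given finite set.
\end{proof}

The following contains Theorem~\ref{B}.

\begin{theorem}\label{fibration}
Let $X$ be a nonempty interpretable set defined over $A$, and let $m=\max\{|L_A(e)|:e\in X\}$. Then there is an $A$-definable map $X\to M^m$ with gp-short fibers, and $\lgdim X=m\le\dim X$. Moreover, the inequality of Theorem~\ref{B}(2) holds.
\end{theorem}
\begin{proof}
Proposition~\ref{support}(1) gives $m\le \dim X$. Fix $e\in X$, take $b$ as in that proposition, and pad it to length $m$ with the least element of $M$. Then $b=f(e)$ for an $A$-definable partial map $f$, and $e\in Y_b$ for an $A$-definable family $\{Y_s\}$. By Fact~\ref{short}(2) we may assume that every $Y_s$ is gp-short. On the $A$-definable set $\{x\in X:x\in Y_{f(x)}\}$, which contains $e$, the fibers of $f$ are gp-short. By compactness finitely many such sets cover $X$. Combining their maps by cases gives the required map.

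Conversely, let $f:X\to M^n$ have gp-short fibers and be defined over $Ad$, for a finite tuple $d$. Choose $e\in X$ with $|L_A(e)|=m$ and $L_A(e)\cap L_A(d)=\emptyset$. Since $e$ is gp-short over $Adf(e)$, we get $L_A(e)\sub L_A(f(e))$. Hence $m\le n$, and so $\lgdim X=m$.

Finally, let $F:X_1\times\dots\times X_k\to Z$ be as in Theorem~\ref{B}(2), with everything defined over $A$. Using Proposition~\ref{support}(4) repeatedly, choose $e_i\in X_i$ with $|L_A(e_i)|=\lgdim X_i$ and with pairwise disjoint supports. Put $z=F(e_1,\dots,e_k)$. Each $e_i$ is gp-short over $Az\cup\{e_j:j\ne i\}$, so
\[ L_A(e_i)\sub L_A(z)\cup\bigcup_{j\neq i}L_A(e_j). \]
By disjointness, $L_A(e_i)\sub L_A(z)$ for every $i$. Hence $\sum_i\lgdim X_i\le|L_A(z)|\le\lgdim Z$.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

By Fact~\ref{short}(2) and compactness, condition (3) of Theorem~\ref{C} for $\CM_0$ is equivalent to the following.

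\smallskip
\noindent$(*)$ \emph{If $c<d$ are in $M$, $c\sim d$ and $d\in\dcl(M_0c)$, then the interval $(c,d)$ meets $\dcl(M_0c)$.}
\smallskip

We will use the following observation twice. If $u\in\shcl(M_0)$, $u<v$ and $u\sim v$, then $(u,v)$ meets $\dcl(M_0uv)$. Indeed, $[u,v]$ lies in a closed $M_0$-definable gp-short interval, and that interval has an $M_0$-definable selector.

\subsection{When the condition holds}
In this subsection we assume $(*)$.

\begin{lemma}\label{choice}
If $u<v$ and $u\sim v$, then $(u,v)$ meets $\dcl(M_0uv)$.
\end{lemma}
\begin{proof}
By the observation we may assume $u\notin\shcl(M_0)$. Put $A=M_0u$. By Fact~\ref{short}(3) there is $v'\in\dcl_M(A)$ with $v\le v'$ and $u\sim v'$. Let $D=\dcl(A)\cap[u,v']$. Every $d\in D$ lies outside $M_0$, so $\dcl(M_0d)=\dcl(A)$ by exchange. Thus $(*)$ shows that $D$ is densely ordered.

It follows that every nonempty $A$-definable subset of $[u,v']$ meets $D$. By induction on $m$, every nonempty $A$-definable subset of $[u,v']^m$ meets $D^m$. By Fact~\ref{tri}(1), some formula with parameters in $[u,v']$ defines a selector on $[u,v']$. The set of parameter tuples from $[u,v']$ for which this formula does so is $A$-definable, so one of them comes from $D$. Hence there is an $A$-definable selector $\mu$, and $\mu(u,v)$ is the required point.
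\end{proof}

\begin{lemma}\label{completetrivial}
If $M_0\sub C$ and the open interval $I$ is complete over $C$, then $\Sh(t)=\{t\}$ for all $t\in I$.
\end{lemma}
\begin{proof}
Otherwise there are $t'<t''$ in $I=(u,v)$ with $t'\sim t''$. As $I$ misses $M_0$, one of $u,v$ is not in $M_0$. By symmetry assume it is $u$. Then $u$ and $t'$ have the same type over $M_0$, so $u\sim u'$ for some $u'>u$. By Fact~\ref{short}(3) we may take $u'\in\dcl(u)$. Lemma~\ref{choice}, applied to $u$ and $\min(u',v)$, gives a $C$-definable point of $I$, a contradiction.
\end{proof}

\begin{prop}\label{sufficient}
Every interpretable set defined over $M_0$ can be eliminated over $M_0$.
\end{prop}
\begin{proof}
We claim that if $M_0\sub A\sub M$ and $e\in\CM^{eq}$, then $e\in\dcl(B)$ for $B=\dcl_M(Ae)$. With $A=M_0$, this says that every imaginary is interdefinable over $M_0$ with a real tuple. The proposition then follows by compactness.

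Write $e=F(a)$ with $a\in M^n$ and $F$ definable over $A$. We use induction on $n$, the case $n=0$ being clear. Define $D$ as in the proof of Proposition~\ref{detect}. For every $t\in D$, the induction hypothesis over $At$ gives $e\in\dcl(\dcl_M(Aet))$. If $D$ meets $B$, we are done.

Otherwise $D$ contains a $B$-definable open interval $I$ that is complete over $Ae$. By Lemma~\ref{completetrivial}, $I$ is gp-long. Choose $t\in I\setminus\shcl(Aa)$, and let $r\in\dcl_M(Aet)\setminus B$. By Lemma~\ref{newreal}, $r\in\shcl(At)$, and $\Sh(r)=\{r\}$ because $\Sh(t)=\{t\}$. Hence $r\in\dcl(At)$. This shows that $\dcl_M(Aet)\sub\dcl(Bt)$, so $e=H(t)$ for a $B$-definable function $H$.

The set $\{s\in I:H(s)=e\}$ is nonempty and $Ae$-definable, so it equals $I$. Since $I$ and $H$ are $B$-definable, $e\in\dcl(B)$.
\end{proof}

\subsection{When the condition fails}
For the rest of the section assume that $(*)$ fails for $c$ and $d=\si(c)$, where $\si$ is $M_0$-definable. By the observation above, $c\notin\shcl(M_0)$. So the convex set $P$ of realizations of $\tp(c/M_0)$ contains $\Sh(c)$.

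Since $\si(c)\in P$, the function $\si$ is a continuous strictly monotone bijection of $P$. It is increasing, because $c<\si(c)<\si^2(c)$. For every $x\in P$, the interval $(x,\si(x))$ is gp-short and complete over $M_0x$.

\begin{defn}
A \emph{$k$-configuration} is a tuple $x_1<\dots<x_k$ from $P$ with $x_k<\si(x_1)$.
\end{defn}

All $2$-configurations are conjugate over $M_0$. Every nonempty subtuple of a configuration is a configuration, and every configuration extends to a longer one.

\begin{lemma}\label{selfmap}
Let $I$ be an open interval complete over $C$. A $C$-definable $g:I\to I$ without fixed points is a continuous increasing bijection.
\end{lemma}
\begin{proof}
By completeness $g$ is onto, so it is continuous and strictly monotone. A decreasing such map would have a fixed point.
\end{proof}

\begin{lemma}\label{config}\leavevmode
\begin{enumerate}
\item Every $3$-configuration is $\dcl$-independent over $M_0$.
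\item There are a $2$-configuration $a<b$ and a set $C\supseteq M_0ab$ such that $(a,b)$ is complete over $C$, together with a $C$-definable continuous increasing bijection $g$ of $(a,b)$ satisfying $g(x)>x$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that for some $j$, not all $j$-configurations are conjugate over $M_0$. Take $u<v$ in $(c,\si(c))$. By Fact~\ref{tri}(1), the interval $[u,v]$ has a selector defined over a finite set $S$ with $\{u,v\}\sub S\sub[u,v]$. So between two consecutive points of $S$ there is a point in $\dcl(S)$, and there is also a point outside $\dcl(M_0S)$. Adding one or the other to $S$ gives two non-conjugate configurations.

Let $k\ge2$ be maximal such that all $k$-configurations are conjugate over $M_0$. Then $k$-configurations are $\dcl$-independent over $M_0$. If $y_0<\dots<y_{k-1}$ is one of them, then $(y_{k-1},\si(y_0))$ is not complete over $M_0y_0\dots y_{k-1}$, by the maximality of $k$. So it contains a point $y_k$ definable over that set. Any $k$ of the points $y_0,\dots,y_k$ are independent over $M_0$. Hence each of the points is definable over $M_0$ and the others.

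Suppose $k=2$. Then there is an $M_0$-definable function $F$ on the $2$-configurations with $y<F(x,y)<\si(x)$. We apply Lemma~\ref{selfmap} three times.
\begin{itemize}
\item For fixed $x$, the map $y\mapsto F(x,y)$ sends $(x,\si(x))$ to itself without fixed points. So $F$ is strictly increasing in $y$.
\item For fixed $y$, the map $x\mapsto\si^{-1}F(x,y)$ sends $(\si^{-1}(y),y)$ to itself without fixed points. So $F$ is strictly increasing in $x$.
\item For fixed $z\in P$, there is an $M_0z$-definable $G$ on $(\si^{-1}(z),z)$ with $x<G(x)<z$ and $F(x,G(x))=z$. So $G$ is strictly increasing.
\end{itemize}
For $x<x'$ in $(\si^{-1}(z),z)$, the pair $x<G(x')$ is a configuration, and
\[ z=F(x,G(x))<F(x,G(x'))<F(x',G(x'))=z. \]
This contradiction shows that $k\ge3$, which proves (1).

For (2), put $a=y_0$, $b=y_3$ and $C=M_0y_0y_3\dots y_k$. The interval $(a,b)$ is complete over $C$, since all $k$-configurations are conjugate. Write $y_2=g(y_1)$ with $g$ definable over $C$. By completeness, $x<g(x)<b$ for all $x\in(a,b)$, and Lemma~\ref{selfmap} applies.
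\end{proof}

We fix $a,b,C,g$ as in the lemma.

\subsection{Charts}
By Fact~\ref{tri}(2), $\Sh(c)$ contains an open interval of kind (L) or (F). Let $w_0$ be a real tuple defining this interval and its operations. A \emph{chart} is a conjugate $w$ of $w_0$ over $M_0$, and $J_w\sub P$ denotes the corresponding interval. The chart is \emph{good at $z$} if $z\in J_w\setminus\dcl(M_0w)$. It is \emph{good on} a set if it is good at each point of the set.

\begin{lemma}\label{charts}\leavevmode
\begin{enumerate}
\item For every $2$-configuration $x<y$, some chart is good on $[x,y]$.
\item If $w,w'$ are good at $z$, there is a chart $w''$, good at $z$, such that $z\notin\dcl(M_0ww'')$ and $z\notin\dcl(M_0w'w'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By saturation there is a $2$-configuration $x'<y'$ in $J_{w_0}$ such that $[x',y']$ misses $\dcl(M_0w_0)$. Send it to $x<y$ by an automorphism over $M_0$.

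(2) Let $w''$ be a conjugate of $w$ over $M_0z$ that is $\dcl$-independent from $ww'$ over $M_0z$. As $w''$ is independent from $z$ over $M_0$, it is independent from $zww'$ over $M_0$. The conclusion follows, since $z\notin\dcl(M_0w)\cup\dcl(M_0w')$.
\end{proof}

Automorphisms over $C$ permute the charts that are good on $[a,b]$. This gives the following principle.

\smallskip
\noindent$(\dagger)$ \emph{A definable subset of $(a,b)$, described using $g$ and a chart good on $[a,b]$ but independent of the choice of that chart, is $C$-definable. It is therefore empty or equal to $(a,b)$.}
\smallskip

The description may also mention any other $C$-definable data.

\begin{lemma}\label{notlinear}
The charts are of kind {\rm(F)}.
\end{lemma}
\begin{proof}
Suppose they are of kind (L). Let $t_w(x,y,s)=x-y+s$, computed in $J_w$. We claim that if $w,w'$ are good at $z$, then $t_w=t_{w'}$ near $(z,z,z)$. By Lemma~\ref{charts}(2) we may assume $z\notin\dcl(M_0ww')$. By o-minimality, it is then enough to find a point of agreement in every small open interval $U\sub J_w\cap J_{w'}$.

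Fix $v\in U$ and put $x\oplus y=t_{w'}(x,v,y)$. In the vector space of $w$, we have $x\oplus y=\alpha x+\beta y+\gamma$ near some point $(x_0,y_0)\in U^2$. Strict monotonicity gives $\alpha\ne0$. For $x,y,s$ close to $x_0$, put $u=t_{w'}(x,y,s)$ and $y_1=t_{w'}(x,y,y_0)$. Then $u$ is close to $x_0$ and $y_1$ is close to $y_0$, and
\[ x\oplus y_0=y\oplus y_1,\qquad u\oplus y_0=s\oplus y_1. \]
Hence $\alpha(x-y)=\beta(y_1-y_0)=\alpha(u-s)$, so $u=t_w(x,y,s)$. This proves the claim.

Now let $w$ be good on $[a,b]$. Call $x\in(a,b)$ \emph{regular} if
\[ g(t_w(x_1,x_2,x_3))=t_w(g(x_1),g(x_2),g(x_3)) \]
for all $x_1,x_2,x_3$ near $x$. By the claim, this does not depend on $w$. As $g$ is piecewise affine, regular points exist. By $(\dagger)$, all points are regular.

At a regular point, $g(x+h)-g(x)=g(x)-g(x-h)$ for small $h$, so the left and right slopes agree. Thus $g$ is given by a single affine function on $(a,b)$. Its limits at $a$ and $b$ are $a$ and $b$, so it is the identity. This contradicts $g(x)>x$.
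\end{proof}

\subsection{The tangent bundle}
Choose an $M_0$-definable set $W$, containing all charts, such that each $w\in W$ defines a real closed field $R_w$ on an open interval $J_w$, ordered by $<$.

Suppose $J_w\cap J_{w'}\ne\emptyset$. The field $R_{w'}$ is in definable bijection with this intersection. So Fact~\ref{opp}, applied to the structure induced on $R_w$, gives a definable field isomorphism $\theta_{w'w}:R_{w'}\to R_w$. It is unique, because the fixed field of a definable automorphism of $R_w$ contains an interval. By uniqueness and compactness, these isomorphisms form an $M_0$-definable family. By uniqueness again, they compose as expected.

Let $\tau_{ww'}$ be the restriction of $\theta_{w'w}$ to $J_w\cap J_{w'}$, regarded as a partial function from $R_w$ to itself. This is the transition map between the two coordinates. For $z\in J_w\cap J_{w'}$, call $w$ and $w'$ \emph{compatible at $z$} if $\tau_{ww'}$ has a positive derivative at $z$. By the chain rule, this is a definable equivalence relation on $\{w\in W:z\in J_w\}$.

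The map $\tau_{ww'}$ is strictly increasing and $M_0ww'$-definable. So $w$ and $w'$ are compatible at $z$ whenever $z\notin\dcl(M_0ww')$. By Lemma~\ref{charts}, for each $z\in P$ the charts good at $z$ exist and lie in a single compatibility class $W_z$. This class is definable and invariant over $M_0z$, hence $M_0z$-definable.

\begin{defn}
For $z\in P$, let $T_z$ be the set of pairs $(w,r)$, with $w\in W_z$ and $r$ a positive element of $R_w$, modulo the equivalence relation
\[ (w,r)\approx(w',r')\iff\theta_{w'w}(r')=\tau'_{ww'}(z)\,r. \]
\end{defn}

We think of $T_z$ as the set of positive tangent vectors at $z$. Each $w\in W_z$ identifies $T_z$ with the positive half of $R_w$. The resulting order, and the doubling map $v\mapsto 2v$, do not depend on $w$.

The formulas defining $T_c$ over $M_0c$ define $T_z$ for every $z\in P$. By compactness, they define a one-dimensional interpretable set $T_z$ for every $z$ in some $M_0$-definable interval containing $P$. Let $T$ be the disjoint union of these sets. It is an interpretable set of dimension two, defined over $M_0$.

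\begin{lemma}\label{nofield}
$T_c$ is complete over $M_0c$.
\end{lemma}
\begin{proof}
Definable subsets of $T_c$ are finite unions of points and intervals. So it suffices to show that $T_c$ has no $M_0c$-definable element. Suppose it has one. Then there is an $M_0$-definable map $\xi$ with $\xi(z)\in T_z$ for all $z\in P$.

Let $w$ be good on $[a,b]$. Working in $R_w$, define $\rho(z)$ by requiring that $(w,\rho(z))$ represents $\xi(z)$. The function $\rho$ is $M_0w$-definable, so it is positive and $C^1$ on a neighborhood of $[a,b]$. Hence there is $K>0$ in $R_w$ such that
\[ |\rho(y)-\rho(x)|\le K\rho(x)|y-x|\qquad(x,y\in[a,b]). \]
At the points where $g$ is differentiable, put
\[ \lambda(x)=\frac{g'(x)\rho(x)}{\rho(g(x))}. \]

Passing to another chart good on $[a,b]$, with transition map $\tau$, preserves differentiability. It multiplies $g'(x)$ by $\tau'(g(x))/\tau'(x)$, and it multiplies $\rho(x)$ by $\tau'(x)$. So $\lambda$ is unchanged, up to the isomorphism of the two fields. The sets $\{\lambda\le1\}$ and $\{\lambda\ge1\}$ are therefore independent of the chart. Their union is cofinite in $(a,b)$, so by $(\dagger)$ one of them is all of $(a,b)$.

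The function $u(x)=g(x)-x$ is positive and tends to $0$ at both $a$ and $b$. If $\lambda\le1$ throughout, then
\[ u'(x)\le\frac{\rho(g(x))-\rho(x)}{\rho(x)}\le Ku(x). \]
Take $x$ so close to $a$ that $u$ is increasing on $(a,x]$ and $K(x-a)<1$. The mean value theorem gives $y\in(a,x)$ with
\[ u(x)=u'(y)(x-a)\le Ku(y)(x-a)<u(x), \]
which is absurd. If $\lambda\ge1$ throughout, then $u'\ge-Ku$, and the same argument at $b$ gives a contradiction.
\end{proof}

\begin{prop}\label{necessary}
$T$ cannot be eliminated.
\end{prop}
\begin{proof}
Suppose it can. Since $\CM_0\prec\CM$, there is an $M_0$-definable injection $T\to M^n$. Some coordinate $h$ of this map is non-constant on $T_c$. By Lemma~\ref{nofield} and the monotonicity theorem, $h$ maps $T_c$ bijectively onto an interval $(u,v)$ that is complete over $M_0c$. This interval is gp-short, because $T_c$ is. By the observation at the start of the section, $u\notin\shcl(M_0)$.

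Since $u\in\dcl(M_0c)\setminus M_0$, we have $u=f(c)$ for an $M_0$-definable monotone homeomorphism $f$ between open intervals. The image of $f$ has its endpoints in $M_0$, so it contains $\Sh(u)$, and hence $[u,v]$. Thus $f^{-1}((u,v))$ is an interval complete over $M_0c$, with $c$ as an endpoint. It must be $(c,\si(c))$ or $(\si^{-1}(c),c)$.

Composing with $\si$ if necessary, we obtain an $M_0c$-definable bijection $\nu:(c,\si(c))\to T_c$. For $x\in(c,\si(c))$, the point $y=\nu^{-1}(2\nu(x))$ differs from $x$ and lies in $\dcl(M_0cx)$. So $c,x,y$, listed in increasing order, form a dependent $3$-configuration. This contradicts Lemma~\ref{config}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (1) implies (2). Proposition~\ref{sufficient} shows that (3) implies (1). If (3) fails, then (2) fails by Proposition~\ref{necessary}. In that case Lemma~\ref{notlinear} also gives a real closed field definable on an interval of $\CM$, and hence one definable in $\CM_0$.
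\end{proof}

\section{Interpretable quasigroups}\label{sec:quasi}

We now prove a stronger form of Theorem~\ref{A}.

\begin{theorem}\label{cancel}
Let $X$ be a nonempty interpretable set with a definable binary operation. Suppose that all left and right translations have gp-short fibers, for example finite fibers. Then $X$ is gp-short.
\end{theorem}
\begin{proof}
Theorem~\ref{B}(2), applied to the operation, gives $2\lgdim X\le\lgdim X$. So $\lgdim X=0$, which means that $X$ is gp-short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X$ and its operation be defined in $\CM_0$. Cancellation is preserved in $\CM$, so $X$ embeds definably in a product of gp-short intervals. The embedding and the witnesses to gp-shortness can be chosen over $M_0$, since $\CM_0\prec\CM$.

If $X$ is infinite, at least one group-interval occurs among the witnesses. Each gp-short factor then embeds in a product of group-intervals, with one extra factor used to label its finitely many pieces.
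\end{proof}

The argument does not require the underlying set to be definable.

\begin{theorem}\label{invariant}
Let $X\sub\CM^{eq}$ be invariant under $\mathrm{Aut}(\CM/A)$, with $\dim(x/A)$ bounded for $x\in X$. Suppose that for all $x,y\in X$ there is $z\in X$ with $x\in\acl(Ayz)$ and $y\in\acl(Axz)$. Then every element of $X$ is gp-short over $A$.
\end{theorem}
\begin{proof}
We use Proposition~\ref{support}. Choose $x\in X$ with $|L_A(x)|$ maximal, and a conjugate $y$ of $x$ over $A$ whose support is disjoint from $L_A(x)$. For $z$ as in the hypothesis, $L_A(z)$ contains $L_A(x)\cup L_A(y)$. By maximality, $L_A(x)=\emptyset$. So every element of $X$ has empty support, and is therefore gp-short over $A$.
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
\item A type-definable group in a sort of $\CM^{eq}$ is contained in a gp-short set. It is thus definably isomorphic to a type-definable group in some $M^n$.
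\item In a $\bigvee$-definable group of finite dimension in $\CM^{eq}$, every definable subset is gp-short.
\item The sets of points and of lines of an interpretable projective plane are gp-short, and so can be eliminated.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) and (2), apply Theorem~\ref{invariant} with $z=xy$, and then compactness.

For (3), coordinatize the plane \cite{Ha}. The coordinate set $Q$ is a line with one point removed, and its addition is a definable loop operation. So $Q$ is gp-short by Theorem~\ref{cancel}. The points, and likewise the lines, are in definable bijection with the disjoint union of $Q^2$, $Q$ and a singleton.
\end{proof}

\begin{note*}\leavevmode
\begin{enumerate}
\item Every group-interval embeds definably in a definable group \cite[Lemma 3.4]{EPR}. Hence the gp-short sets are exactly the interpretable sets that embed definably in an interpretable set with a cancellative operation.
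\item One cancellation law is not enough in Theorem~\ref{A}, even for semigroups. The operation $xy=y$ on Johnson's quotient is associative and left cancellative.
\item The bound on dimension is needed in Theorem~\ref{invariant}. In a pure dense linear order, the finite subsets form a $\bigvee$-definable group under symmetric difference. The singletons form a gp-long definable subset of this group.
\end{enumerate}
\end{note*}

\begin{thebibliography}{99}

\bibitem{DE} B. Dinis and M. J. Edmundo, \emph{On definable Skolem functions and trichotomy}, arXiv:2207.11339.

\bibitem{vdd} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{El} P. Eleftheriou, \emph{Local analysis for semi-bounded groups}, Fund. Math. 216 (2012), 223--258.

\bibitem{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. 14 (2014), 1450002; arXiv:1110.6581.

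\bibitem{Ha} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. 54 (1943), 229--277.

\bibitem{J1} W. Johnson, \emph{A pathological o-minimal quotient}, arXiv:1404.3175.

\bibitem{J2} W. Johnson, \emph{Interpretable sets in dense o-minimal structures}, J. Symb. Log. 83 (2018), 1477--1500; arXiv:1911.10077.

\bibitem{MRS} A. Mekler, M. Rubin and C. Steinhorn, \emph{Dedekind completeness and the algebraic complexity of o-minimal structures}, Canad. J. Math. 44 (1992), 843--855.

\bibitem{Ne} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976), 3--17.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, \emph{On groups and rings definable in o-minimal expansions of real closed fields}, Bull. London Math. Soc. 28 (1996), 7--14.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998), 481--523.

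\bibitem{Pi} A. Pillay, \emph{Some remarks on definable equivalence relations in o-minimal structures}, J. Symb. Log. 51 (1986), 709--714.

\end{thebibliography}

\end{document}
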